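\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Smoothing without pseudoconvexity]{Smoothing by the Bergman projection without pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\C^n$ be strictly pseudoconvex, or convex of finite type, and let $k\in\mathbb N$. On every smoothly bounded domain sufficiently close to $D$ in the $C^1$ topology, we show that the Bergman projection $B$ is bounded on the Sobolev space $H^k$. Consequently, $k$ derivatives of $f$ in one direction control the $H^k$ norm of $Bf$. Nothing is assumed about the Levi form of the perturbed domain. If $D$ is strictly pseudoconvex with real-analytic boundary, a $C^1$ distance of $c/k$ suffices, and this order cannot be improved.
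\end{abstract}
\maketitle

\section{Introduction}

This paper establishes Sobolev estimates for the Bergman projection on classes of domains that are open in the $C^1$ topology. In such a class the Levi form is subject to no restriction.

Let $\Omega=\{r<0\}\subset\C^n$, $n\geq2$, be a smoothly bounded domain, and let $B$ be the orthogonal projection of $L^2(\Omega)$ onto its subspace of holomorphic functions. The basic regularity question about $B$ is whether
\begin{equation}\label{E:regular}
 \|Bf\|_k\leq C\|f\|_k\qquad\forall\ f\in H^k(\Omega).
\end{equation}
Herbig and McNeal \cite{HM} found that more is true on pseudoconvex domains whose $\dbar$-Neumann operator is compact. Set
\[
 X=\sum_{j=1}^n\Bigl(r_{\bar z_j}\frac{\partial}{\partial z_j}-r_{z_j}\frac{\partial}{\partial\bar z_j}\Bigr).
\]
Then
\begin{equation}\label{E:smoothing}
 \|Bf\|_k\leq C\sum_{\ell=0}^k\|X^\ell f\|
\end{equation}
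whenever the right hand side is finite. With Straube \cite{HMS}, they later proved that \eqref{E:regular} implies \eqref{E:smoothing} on every smoothly bounded domain. The problem that remains is to find the domains on which \eqref{E:regular} holds.

On pseudoconvex domains this problem is studied through the $\dbar$-Neumann operator. Estimate \eqref{E:regular} holds for all $k$ if that operator is compact \cite{KN}, in particular on domains of finite type \cite{Cat84b}. It also holds if there is a plurisubharmonic defining function \cite{BS91}. It fails on the worm domains \cite{Bar92,Chr}.

Without pseudoconvexity this method is unavailable, and $B$ may be irregular \cite{Bar84}. The positive results known to us, see \cite[\S7]{BS99}, concern domains with a compact subset removed \cite{Bell}, domains with symmetries \cite{BB,Bar82,BS89}, and domains with approximate symmetries. In the last case, Barrett \cite{Bar86} proved \eqref{E:regular} when there is a holomorphic vector field $Z$, smooth on $\overline\Omega$, such that
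\begin{equation}\label{E:Barrett}
 Zr\neq0\quad\text{and}\quad|\arg Zr|<\frac{\pi}{4k}\quad\text{on }b\Omega .
\end{equation}
This covers small $C^1$ perturbations of the ball. But such fields rarely exist. The flow of $-Z$ maps $\Omega$ holomorphically onto relatively compact subsets, so it shrinks $\Omega$ to a point. Thus \eqref{E:Barrett} excludes every domain that is not contractible, even a strictly pseudoconvex one.

We show that no symmetry is needed, exact or approximate. Throughout, $D=\{\rho<0\}$ is a fixed smoothly bounded domain, and its defining function $\rho\in C^\infty(\C^n)$ is constant outside a compact set.

\begin{theorem}\label{T:Main}
Let $D$ be strictly pseudoconvex, or convex of finite type. For each $k\in\mathbb N$ there is an $\epsilon_k>0$ with the following property. If $r\in C^\infty(\C^n)$ is real and
\[
 \|r-\rho\|_{C^1(\C^n)}<\epsilon_k,
\]
then the Bergman projection of $\Omega=\{r<0\}$ satisfies \eqref{E:regular} and \eqref{E:smoothing}.

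If $D$ is strictly pseudoconvex with real-analytic boundary, one may take $\epsilon_k=c_0/k$ with $c_0>0$ independent of $k$.
\end{theorem}

The constants in \eqref{E:regular} and \eqref{E:smoothing} depend on $\Omega$. The Levi form of $\Omega$ may be arbitrarily large, change sign, and degenerate to infinite order, and $b\Omega$ may contain analytic discs.

An instructive example is
\begin{equation}\label{E:example}
 D=\bigl\{(z,w)\in\C^2:\ z\neq0,\ |w+e^{i\log|z|^2}|^2+(\log|z|^2)^2<1\bigr\}.
\end{equation}
This domain is strictly pseudoconvex, real-analytic, and not simply connected. Theorem \ref{T:Main} gives \eqref{E:smoothing} on all domains within $C^1$ distance $c_0/k$ of it, none of which satisfies \eqref{E:Barrett}. On the other hand, \eqref{E:regular} fails on a worm domain at distance $O(1/k)$; see Section \ref{S:Remarks}. So the order $1/k$ is optimal.

Theorem \ref{T:Main} follows from a general criterion. Write $\partial\rho$ for $(\rho_{z_1},\dots,\rho_{z_n})$. A \emph{symbol} for $D$ is a zero-free holomorphic function $p(z,\xi)$ satisfying
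\[
 p(z,\tau\xi)=\tau\,p(z,\xi),\qquad\tau\in\C\setminus\{0\}.
\]
Its domain is an open subset of $\C^n\times(\C^n\setminus\{0\})$ that is invariant under these dilations and contains $(z,\partial\rho(z))$ for every $z\in bD$. Barrett's vector fields give symbols that are linear in $\xi$.

\begin{theorem}\label{T:Symbol}
Let $D$ be pseudoconvex, and assume that $\overline D$ has a basis of pseudoconvex neighborhoods. Let $p$ be a symbol with $|\arg p(z,\partial\rho(z))|\leq\theta$ on $bD$. There are constants $\epsilon_0,C_0>0$, independent of $k$, such that \eqref{E:regular} and \eqref{E:smoothing} hold on $\Omega=\{r<0\}$ whenever $r$ is smooth and
\[
 \|r-\rho\|_{C^1(\C^n)}<\epsilon\leq\epsilon_0,\qquad\theta+C_0\epsilon<\frac{\pi}{4k}.
\]
\end{theorem}

The proof has two steps. The first is to construct an operator $P$ of order $2k$, with symbol $p^{2k}$, that maps $\cO(\Omega)$ into itself. On holomorphic functions $P$ behaves like a multiple of $X^{2k}$. Locally, $P$ is a series of derivatives and antiderivatives. Two such series differ by a function that extends holomorphically a \emph{fixed} distance past $bD$. They can therefore be patched by solving $\dbar$ on a fixed pseudoconvex neighborhood of $\overline D$. No $\dbar$-equation is ever solved on $\Omega$.

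The second step is to show that, for large $\lambda$, the operator $P+\lambda$ is coercive and its range contains the Bergman space. Coercivity uses only the conormal direction of $b\Omega$, which is why $C^1$ closeness suffices. The statement about the range turns this a priori estimate into a genuine one. It is proved on a strictly pseudoconvex subdomain and then carried to $\Omega$ by a Volterra equation.

The idea of testing $Bf$ against a positive operator that preserves holomorphy comes from Barrett \cite{Bar86}. The local operators are those by which Bony and Schapira \cite{BoSch} let microdifferential operators act on holomorphic functions; see also \cite{KS}. The continuation argument is modeled on Zerner's theorem \cite{Zer}. We prove all the properties of these operators that are used.

Section \ref{S:Prelim} lists the results we quote and constructs the symbols needed for Theorem \ref{T:Main}. The operator $P$ is built in Section \ref{S:Operators}, and the two theorems are proved in Section \ref{S:Proof}. Section \ref{S:Remarks} discusses sharpness and the limits of the method. The Appendix proves a weaker smoothing estimate on almost every sublevel set of an arbitrary smooth exhaustion function.

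\section{Preliminaries}\label{S:Prelim}

We write $\partial_j=\partial/\partial z_j$, $z=(z',z_n)$, $\xi\cdot z=\sum\xi_jz_j$, and $e_\xi(z)=e^{\xi\cdot z}$. The Euclidean norm is $|.|$, the maximum norm is $|.|_\infty$, and $|\xi'|_1=\sum_{j<n}|\xi_j|$. The norm $\|.\|_k$ includes all derivatives of order at most $k$, and $A^k(\Omega)=\cO(\Omega)\cap H^k(\Omega)$. Thus $A^0(\Omega)$ is the Bergman space. For compact $K$, $\cO(K)$ denotes the functions holomorphic near $K$. The notation $a\lesssim b$ means $a\leq Cb$, with $C$ independent of the functions being estimated.

Besides H\"ormander's $L^2$ estimate for $\dbar$, the proof of Theorem \ref{T:Symbol} uses the following four results.

\begin{itemize}
\item[(A)] On any smoothly bounded domain, \eqref{E:regular} implies \eqref{E:smoothing} \cite[Theorem 1.1]{HMS}.

\item[(B)] Let $\{r<0\}$ be smoothly bounded and strictly pseudoconvex, and let $\phi$ be a test function on it. Then $\phi-B\phi=\sum\partial_j\psi_j$, where the $\psi_j$ are smooth up to the boundary and $\sum r_{z_j}\psi_j=0$ on the boundary. This is Kohn's formula combined with the regularity of the $\dbar$-Neumann operator \cite{FK}.

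\item[(C)] If $D$ is pseudoconvex, there is a smooth function $\sigma\geq2$, constant outside a compact set, such that $\{\rho+\epsilon\sigma<0\}$ is strictly pseudoconvex for all small $\epsilon>0$. Indeed, by \cite{DF} one can choose $\sigma$ and $\eta>0$ so that $-(-\rho/\sigma)^\eta$ is strictly plurisubharmonic on $D$.

\item[(D)] Let $E\subset\C^n$ be compact and convex, let $E'$ be a compact neighborhood of $E$, and let $N\in\mathbb N$. If a continuous linear functional $\ell$ on $\cO(\C^n)$ satisfies
\[
 |\ell(e_\xi)|\leq(1+|\xi|)^N\sup_E|e_\xi|\qquad\forall\ \xi\in\C^n,
\]
then $|\ell(h)|\leq C\sup_{E'}|h|$ for all entire $h$, with $C=C(E,E',N)$. This is the Ehrenpreis--Martineau theorem \cite[Theorem 4.5.3]{Hor}. The constant is independent of $\ell$ by the closed graph theorem, applied on the Banach space of entire functions of $\xi$ with the indicated growth.
\end{itemize}

Symbols are plentiful because the projectivized conormal bundle of a Levi nondegenerate hypersurface is totally real, as Webster \cite{Web} observed.

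\begin{proposition}\label{P:symbols}
Let $D$ be strictly pseudoconvex, or convex of finite type. For every $\theta>0$ there is a symbol with $|\arg p(z,\partial\rho(z))|\leq\theta$ on $bD$. If $D$ is strictly pseudoconvex with real-analytic boundary, then $\theta=0$ is possible.
\end{proposition}

\begin{proof}
Set
\[
 \Sigma=\{(z,[\partial\rho(z)]):z\in bD\}\subset\C^n\times\mathbb P^{n-1}.
\]
Suppose that $\beta_j$ is holomorphic near $\Sigma$ and uniformly close on $\Sigma$ to $\rho_{\bar z_j}/|\partial\rho|^2$, for each $j$. Then $p(z,\xi)=\sum\beta_j(z,[\xi])\xi_j$ is close to $1$ at $(z,\partial\rho(z))$. So it suffices to approximate continuous functions on $\Sigma$ by functions holomorphic near $\Sigma$.

A complex line tangent to $\Sigma$ projects onto a complex line $\C v$ tangent to $bD$, on which the differential of $z\mapsto[\partial\rho(z)]$ is complex linear. This means that $(\sum_l\rho_{z_j\bar z_l}\bar v_l)_j$ is a multiple of $\partial\rho$. Hence the Levi form vanishes on $v$. Therefore a submanifold of $bD$ lifts to a totally real submanifold of $\Sigma$, provided the Levi form is positive definite on its complex tangent vectors.

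If $D$ is strictly pseudoconvex, $\Sigma$ itself is totally real. Continuous functions on a compact totally real submanifold are uniform limits of functions holomorphic near it \cite{RS}. In the real-analytic case, use a real-analytic defining function in place of $\rho$; this does not affect $\arg p$. The functions to be approximated are then real-analytic on $\Sigma$, and so they extend holomorphically.

Now let $D$ be convex of finite type, with $0\in D$. The compact set
\[
 D^*=\{\xi\in\C^n:\xi\cdot a\neq1\text{ for all }a\in D\}
\]
is polynomially convex. Indeed, suppose that $\xi_0\cdot a=1$ with $a\in D$. The compact set $\{\xi\cdot a:\xi\in D^*\}$ misses the ray $[1,\infty)$, so Runge's theorem separates $\xi_0$ from $D^*$. The normalization $\xi\cdot z=1$ identifies $\Sigma$ with $(\overline D\times D^*)\cap\{\xi\cdot z=1\}$, which is therefore polynomially convex in $\C^{2n}$.

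By Catlin \cite{Cat84a,Cat84b}, there are compact sets $\emptyset=S_0\subset\dots\subset S_l=bD$ with the following property. Near each point of $S_j\setminus S_{j-1}$, the set $S_j$ lies in a submanifold of $bD$ on whose complex tangent vectors the Levi form is positive definite. The lifts of the $S_j$ filter $\Sigma$ by closed sets whose successive differences lie locally in totally real submanifolds. On a polynomially convex set with such a filtration, polynomials are dense in the continuous functions \cite[Theorem 4.5]{SW}.
\end{proof}

\section{Operators that preserve holomorphy}\label{S:Operators}

Let $D$ and $p$ be as in Theorem \ref{T:Symbol}. After multiplying $\rho$ and $r$ by a fixed positive function, we may assume that $|\nabla\rho|=1$ on $bD$. For each $x\in bD$, apply a translation and a unitary map to obtain coordinates centered at $x$ in which $\rho=\re z_n+O(|z|^2)$. We call this the chart at $x$. The variable $\xi$ transforms as a covector.

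By compactness, there is a $\kappa\in(0,1)$ such that, in every chart, $p(z,\eta,1)$ is defined near $\{|z|\leq\kappa,\ |\eta|_\infty\leq\kappa\}$. Set
\[
 M=12/\kappa,\qquad\mu=1/(100nM).
\]
For $c>0$, define sets $O_x\subset V_x\subset U_x$ in the chart at $x$ by
\begin{gather*}
 O_x=\{|z|<c/2\},\qquad U_x=\{|z|<20nMc\},\\
 V_x=\{|z'|_\infty+M|z_n+c|<3Mc\}.
\end{gather*}
Note that $V_x\subset\{|z|<4nMc\}$. Also set
\[
 V_*=\{\rho<-c/5\},\qquad K=\{\rho\leq-c/10\}.
\]
Fix $c$ so small that $20nMc<\kappa/2$, that $V_*$ and the balls $O_x$ cover $\overline D$, and that \eqref{E:flat} below holds for $r=\rho$ with $\mu/2$ in place of $\mu$. Choose a finite set $F\subset bD$ and a pseudoconvex domain $D^+$ with
\[
 \overline D\subset D^+\Subset V_*\cup\bigcup_{x\in F}O_x .
\]
Call $r$, or $\Omega=\{r<0\}$, \emph{admissible} if $r$ is smooth and $\|r-\rho\|_{C^1}<\epsilon_1$. Here $\epsilon_1$ is so small that every such $\Omega$ is a smoothly bounded domain with $K\subset\Omega\Subset D^+$, and
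\begin{equation}\label{E:flat}
 |r-\re z_n|\leq\mu c,\qquad|\nabla(r-\re z_n)|\leq\mu\qquad\text{on each }U_x .
\end{equation}
None of these choices depends on $k$. We write $\Omega_t=\{r<-t\}$.

For $z\in V_x$ and $0\leq s\leq|z_n+c|$, let $z^s$ be the point at distance $s$ from $z$ on the segment from $z$ to $(z',-c)$. Set
\[
 \Delta_s(z)=\{w:\ w_n=z^s_n,\ |w'-z'|_\infty\leq Ms\}.
\]
An open set $W\subset V_x$ is \emph{stable} if it contains every $\Delta_s(z)$ with $z\in W$. The set $V_x$ is stable by the triangle inequality.

\begin{lemma}\label{L:geometry}
Let $r$ be admissible.
\begin{itemize}
\item[(i)] If $z\in V_x$ and $\re z_n\geq-c/2$, then $r\leq r(z)-s/12$ on $\Delta_s(z)$.
\item[(ii)] The sets $V_x\cap\Omega_t$, $0\leq t\leq c/4$, and $V_x\cap V_*$ are stable.
\item[(iii)] Each point of $V_{x_1}\cap\dots\cap V_{x_l}$ can be joined to $V_*$, within this intersection, by a segment along which $r$ decreases.
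\end{itemize}
\end{lemma}

\begin{proof}
In (i) we have $\re(z_n+c)\geq|z_n+c|/6$. For $w\in\Delta_s(z)$, \eqref{E:flat} then gives $r(w)-r(z)\leq-s/6+\mu nMs\leq-s/12$.

If instead $\re z_n<-c/2$, then $r<-c/2+\mu c$ on $\Delta_s(z)$. Together with (i), this proves (ii). The case of $V_*$ is that of $r=\rho$ and $t=c/5$.

For (iii), move with velocity $-\nabla\rho(x_1)$. Since $x_1\in U_{x_i}$, this velocity differs from $(0,\dots,0,-1)$ by at most $\mu$ in the chart at $x_i$. So $r$ and $\rho$ decrease at rate at least $1/2$. As long as $\rho\geq-c/4$, we have $\re z_n\geq-c/2$, and the rate of change of $|z'|_\infty+M|z_n+c|$ is at most $\mu+M(\mu-1/6)<0$.
\end{proof}

For $v$ holomorphic on a stable set, define
\[
 Iv(z)=\int_{-c}^{z_n}v(z',\tau)\,d\tau,\qquad R_j=\partial_jI=I\partial_j\quad(j<n).
\]
The operators $I,R_1,\dots,R_{n-1}$ commute and preserve holomorphy. For $\alpha\in\mathbb N_0^{n-1}$, put $R^\alpha=\prod R_j^{\alpha_j}$. If $j=|\alpha|\geq1$, then
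\begin{equation}\label{E:pointwise}
\begin{aligned}
 |R^\alpha v(z)|&\leq\int_0^{|z_n+c|}\frac{s^{j-1}}{(j-1)!}\,|\partial^\alpha v(z^s)|\,ds\\
 &\leq M^{1-j}\int_0^{|z_n+c|}\sup_{\Delta_s(z)}|\nabla v|\,ds .
\end{aligned}
\end{equation}
The second line is Cauchy's estimate on $\Delta_s(z)$, applied to a first derivative of $v$.

\begin{lemma}\label{L:L2}
Let $r$ be admissible and $0\leq t\leq c/4$. For $v\in\cO(V_x\cap\Omega_t)$,
\[
 \|R^\alpha v\|_{L^2(O_x\cap\Omega_t)}\lesssim M^{-|\alpha|}\|v\|_{L^2(V_x\cap\Omega_t)},
\]
with a constant independent of $\alpha$ and $t$.
\end{lemma}

\begin{proof}
Assume $\alpha\neq0$. Put $\delta=-t-r$, and write $\|v\|$ for the norm on the right. For $u\in V_x\cap\Omega_t$, define
\[
 G(u)^2=\delta(u)^{-2n-2}\int_{S(u)}|v|^2,
\]
where $S(u)$ consists of the points $\zeta\in V_x\cap\Omega_t$ with $|\zeta-u|\leq13nM\delta(u)$ and $\delta(u)/2\leq\delta(\zeta)\leq2\delta(u)$. Fubini's theorem gives $\|\delta G\|\lesssim\|v\|$.

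Let $z\in O_x\cap\Omega_t$, $u=z^s$, and $w\in\Delta_s(z)$. Then $w$ lies in a fixed compact subset of $V_x$. By Lemma \ref{L:geometry}(i), $s\leq12\delta(u)$, so $|w-u|\leq12nM\delta(u)$. Since $w_n=u_n$, \eqref{E:flat} gives $|\delta(w)-\delta(u)|\leq\delta(u)/8$. Hence $S(u)$ contains a ball about $w$ of radius comparable to $\delta(u)$, and $|\nabla v(w)|\lesssim G(u)$. By \eqref{E:pointwise},
\[
 |R^\alpha v(z)|\lesssim M^{-|\alpha|}\int_0^{|z_n+c|}G(z^s)\,ds .
\]

Consider a ray $\tau\mapsto(z',-c+\tau e^{i\varphi})$ that meets $O_x\cap\Omega_t$. Let $\tau_1$ be the supremum of the corresponding values of $\tau$, all of which lie in $(c/2,3c/2)$. For $0\leq\tau<\tau_1$ we have $\delta\geq(\tau_1-\tau)/12$ on the ray. In particular, $G\lesssim\|v\|$ for $\tau\leq c/4$. On the rest of the ray, Hardy's inequality gives
\[
 \int_{c/4}^{\tau_1}\Bigl(\int_{c/4}^\tau G\Bigr)^2d\tau
 \leq4\int_{c/4}^{\tau_1}(\tau_1-\tau)^2G^2\,d\tau
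 \lesssim\int_{c/4}^{\tau_1}\delta^2G^2\,d\tau .
\]
Integration in $z'$ and $\varphi$ completes the proof.
\end{proof}

Now fix $k$, and set $m=2k$ and $q=p^m$. In the chart at $x$, expand
\[
 q(z,\eta,1)=\sum_\alpha a_\alpha(z)\eta^\alpha,\qquad
 \frac1{q(z,\eta,1)}=\sum_\alpha b_\alpha(z)\eta^\alpha .
\]
On $U_x$, the coefficients and their derivatives of any fixed order are $O(\kappa^{-|\alpha|})$. Define
\[
 P_xh=\sum_\alpha a_\alpha R^\alpha\partial_n^mh .
\]
By \eqref{E:pointwise}, the series converges locally uniformly on every stable set where $h$ is holomorphic.

For a stable set $W$ and $z\in W$, let $d(z)$ be the largest number $d$ such that $\{w_n=z_n,\ |w'-z'|_\infty<d\}\subset W$. Let $\mathcal B(W)$ be the Banach space of all $v\in\cO(W)$ for which $d\,|v|$ is bounded. It contains the bounded holomorphic functions. If $W'\subset W$ is stable, restriction maps $\mathcal B(W)$ into $\mathcal B(W')$.

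\begin{lemma}\label{L:Volterra}
For every stable $W\subset V_x$ and every $\lambda\in\C$, the operator
\[
 \mathcal T=\sum_\alpha a_\alpha R^\alpha+\lambda I^m
\]
is invertible on $\mathcal B(W)$.
\end{lemma}

\begin{proof}
Use the equivalent norm $\|v\|_{\mathcal B}=\sup d(z)e^{-N|z_n+c|}|v(z)|$, where $N$ is large. Stability implies $d(z^s)\geq d(z)+Ms$. In particular $\|I\|\leq1/N$. Cauchy's estimate on a disc of radius $d(z^s)/2$ gives
\[
 |\partial_jv(z^s)|\leq\frac{4e^{N|z_n+c|}}{(d(z)+Ms)^2}\,\|v\|_{\mathcal B},\qquad j<n.
\]
Integrating in $s$, we get $\|R_j\|\leq4/M=\kappa/3$ for every $N$. Hence $\mathcal T$ and $\mathcal T'=\sum b_\alpha R^\alpha$ converge in operator norm, uniformly in $N$.

For holomorphic $b$, integration by parts gives $I(bv)=bIv-I((\partial_nb)Iv)$. Therefore
\[
 [R_j,b]=(\partial_jb)I-R_j(\partial_nb)I,
\]
and so
\[
 \|[R^\alpha,b]\|\lesssim N^{-1}|\alpha|(\kappa/3)^{|\alpha|}\sup|\nabla b| .
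\]
Since $\sum a_\alpha b_\beta R^{\alpha+\beta}$ is the identity, both $\mathcal T\mathcal T'$ and $\mathcal T'\mathcal T$ differ from the identity by $O(1/N)$. They are invertible for large $N$, and hence so is $\mathcal T$.
\end{proof}

The next lemma is the reason why the Levi form of $\Omega$ plays no role. The difference of two local operators depends only on the values of $h$ on $K$, and it is holomorphic on the whole overlap, including the part outside $\Omega$. Put $P_*=0$.

\begin{lemma}\label{L:overlap}
For $x,y\in F\cup\{*\}$ there is a linear operator $T_{xy}:\cO(K)\to\cO(V_x\cap V_y)$ such that $\sup|T_{xy}h|\lesssim\sup_K|h|$ and
\[
 T_{xy}h=P_xh-P_yh\qquad\text{on }V_x\cap V_y\cap V_* .
\]
\end{lemma}

\begin{proof}
If one index is $*$, this follows from \eqref{E:pointwise} and Lemma \ref{L:geometry}(ii), because $V_*$ is relatively compact in the interior of $K$. So let $x,y\in F$ with $V_x\cap V_y\neq\emptyset$. In the chart at $x$, set
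\[
 E_x=\{|w'|_\infty\leq9Mc,\ |w_n+c|\leq c/2\}.
\]
We estimate $P_xe_\xi(z)$ for $z\in V_x$ and $\xi\neq0$ in two overlapping cases.

\emph{Case 1: $|\xi'|\leq|\xi_n|/M$.} Put $\zeta=z_n+c$, so that $|\zeta|<3c$. Then
\[
 I^je_\xi(z)=\xi_n^{-j}e_\xi(z',-c)\sum_{l\geq j}\frac{(\xi_n\zeta)^l}{l!},
\]
and consequently
\[
 q(z,\xi)e_\xi(z)-P_xe_\xi(z)
 =\xi_n^me_\xi(z',-c)\sum_\alpha a_\alpha(z)\Bigl(\frac{\xi'}{\xi_n}\Bigr)^{\alpha}\sum_{l<|\alpha|}\frac{(\xi_n\zeta)^l}{l!}.
\]
Here $|a_\alpha(\xi'/\xi_n)^\alpha|\lesssim12^{-|\alpha|}$, and the inner sum has modulus at most $6^{|\alpha|}e^{|\xi_n\zeta|/6}$. Thus
\[
 |q(z,\xi)e_\xi(z)-P_xe_\xi(z)|\lesssim|\xi|^m|e_\xi(z',-c)|\,e^{c|\xi_n|/2}\leq|\xi|^m\sup_{E_x}|e_\xi| .
\]

\emph{Case 2: $|\xi'|\geq|\xi_n|/(2M)$.} Now
\[
 \sup_{V_x}|e_\xi|\leq\exp\bigl(-c\re\xi_n+3Mc|\xi'|_1+3c|\xi_n|\bigr)\leq\sup_{E_x}|e_\xi| .
\]
By \eqref{E:pointwise}, $|P_xe_\xi(z)|\lesssim(1+|\xi|)^{m+1}\sup_{E_x}|e_\xi|$.

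The two cases depend only on the angle between the complex lines $\C\xi$ and $\C\,\partial\rho(x)$. In Case 1 it is at most $\arctan(1/M)$, and in Case 2 it is at least $\arctan(1/(2M))$. Since $|\nabla\rho(x)-\nabla\rho(y)|\leq\mu$, each $\xi$ falls under Case 1 in both charts or under Case 2 in both charts. A change of origin multiplies both sides of each estimate by the same factor. In Case 1 the terms $qe_\xi$ cancel. So in either case
\[
 |(P_x-P_y)e_\xi(z)|\lesssim(1+|\xi|)^{m+1}\sup_E|e_\xi|,\qquad z\in V_x\cap V_y,
\]
where $E$ is the convex hull of $E_x\cup E_y$.

Let $\Gamma=U_x\cap\{\re z_n<-c/6\}$, in the chart at $x$. By \eqref{E:flat}, this convex open set lies in $K$, and it contains $E$ and $(V_x\cup V_y)\cap V_*$ as relatively compact subsets. Choose a compact neighborhood $E'\subset\Gamma$ of $E$. By (D),
\[
 \sup_{V_x\cap V_y}|(P_x-P_y)h|\lesssim\sup_{E'}|h|
\]
for entire $h$. Any $h\in\cO(K)$ is a locally uniform limit on $\Gamma$ of polynomials $h_j$. The limit $T_{xy}h=\lim(P_x-P_y)h_j$ has the required properties.
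\end{proof}

Fix nonnegative functions $\chi_x\in C_c^\infty(O_x)$, $x\in F$, and $\chi_*\in C_c^\infty(V_*)$ whose sum is $1$ on $D^+$.

\begin{proposition}\label{P:global}
There is a linear operator $S:\cO(K)\to C^\infty(D^+)$, with $\|Sh\|_{L^2(D^+)}\lesssim\sup_K|h|$, such that
\[
 Ph=\sum_{x\in F}\chi_xP_xh-Sh
\]
belongs to $\cO(\Omega)$ for every admissible $\Omega$ and every $h\in\cO(\Omega)$. Moreover, for $y\in F$,
\[
 Ph=P_yh+Q_yh\qquad\text{on }V_y\cap\Omega .
\]
Here $Q_yh\in\cO(V_y\cap D^+)$ depends only on $h|_K$, and it is bounded on the intersection of $V_y$ with any compact subset of $D^+$.
\end{proposition}

\begin{proof}
Let all indices range over $F\cup\{*\}$. Lemma \ref{L:geometry}(iii) and the identity theorem have two consequences. First, $T_{xy}+T_{yu}=T_{xu}$ on triple intersections. Second, $T_{xy}h=P_xh-P_yh$ on all of $V_x\cap V_y\cap\Omega$ when $h\in\cO(\Omega)$.

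For $h\in\cO(K)$, set $\phi_y=\sum_x\chi_xT_{xy}h$ on $V_y\cap D^+$. The differences $\phi_y-\phi_u=T_{uy}h$ are holomorphic. So the forms $\dbar\phi_y$ define a smooth $\dbar$-closed form on $D^+$, bounded by $C\sup_K|h|$. Let $Sh$ be its $\dbar$-primitive of least $L^2$ norm, which exists since $D^+$ is pseudoconvex. Put $Q_yh=\phi_y-Sh$. This function is holomorphic, and $Ph=P_yh+Q_yh$ on $V_y\cap\Omega$.
\end{proof}

By construction, $P$ commutes with restriction from one admissible domain to a smaller one.

\section{Proof of Theorems \ref{T:Main} and \ref{T:Symbol}}\label{S:Proof}

We consider admissible domains that satisfy
\begin{equation}\label{E:positive}
 \re q(z,\partial r(z))>0\qquad\forall\ z\in b\Omega .
\end{equation}
Write $(.,.)_t$ for the inner product of $L^2(\Omega_t)$ and $\|.\|_{k,t}$ for the norm of $H^k(\Omega_t)$. Constants may now depend on $r$ and $k$. They never depend on $\alpha$ or on the small parameter $t>0$.

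\begin{lemma}\label{L:coercive}
Let $\Omega$ be admissible and satisfy \eqref{E:positive}.
\begin{itemize}
\item[(i)] If $f\in H^k(\Omega)$ and $g\in A^k(\Omega)$, then $\lim_{t\to0}(f,Pg)_t$ exists and is bounded in modulus by $C\|f\|_k\|g\|_k$.
\item[(ii)] There is a $\lambda_0$ such that, for all $\lambda\geq\lambda_0$, all small $t>0$, and all $g\in\cO(\Omega)$,
\[
 \|g\|_{k,t}^2\lesssim\re\,(g,(P+\lambda)g)_t .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $g\in\cO(\Omega)$. It is smooth on $\overline{\Omega}_t$, which justifies the integrations by parts below. We have $\|Sg\|_{0,t}\lesssim\sup_K|g|\lesssim\|g\|_{0,t}$, so only the terms $\chi_xP_xg$ need attention.

Work in the chart at $x\in F$. Let $\Pi g=g-I^m\partial_n^mg$, the Taylor polynomial of $g$ in $z_n$ at $-c$ of degree $m-1$. On $V_x$, its derivatives of any fixed order are bounded by $C\sup_K|g|$. Set
\begin{align*}
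 u_\alpha&=R^\alpha I^{k+1}\partial_n^mg=R^\alpha\partial_n^{k-1}(g-\Pi g),\\
 w_\alpha&=R^\alpha I^{k}\partial_n^mg=R^\alpha\partial_n^{k}(g-\Pi g).
\end{align*}
Then $\partial_nu_\alpha=w_\alpha$, and $\partial_ju_\alpha=w_{\alpha+\mathbf 1_j}$ for $j<n$, where $\mathbf 1_j$ is the $j$th unit multi-index. Also $P_xg=\sum a_\alpha\partial_n^kw_\alpha$. Lemma \ref{L:L2} gives
\begin{equation}\label{E:ualpha}
\begin{aligned}
 \|u_\alpha\|_{L^2(O_x\cap\Omega_t)}&\lesssim M^{-|\alpha|}\|g\|_{k-1,t},\\
 \|u_\alpha\|_{H^1(O_x\cap\Omega_t)}&\lesssim M^{-|\alpha|}\|g\|_{k,t}.
\end{aligned}
\end{equation}

The vector field $Y=\partial_n-(r_{z_n}/r_{\bar z_n})\,\partial/\partial\bar z_n$ annihilates $r$, and $Y^kw_\alpha=\partial_n^kw_\alpha$. Integration by parts therefore produces no boundary terms, and
\begin{equation}\label{E:parts}
 (f,\chi_xP_xg)_t=\sum_\alpha\bigl((Y^*)^k(\chi_x\bar a_\alpha f),\,w_\alpha\bigr)_t .
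\end{equation}
The general term is $O(12^{-|\alpha|}\|f\|_{k,t}\|g\|_{k,t})$. If $g\in A^k(\Omega)$, then $w_\alpha\in L^2(O_x\cap\Omega)$ by \eqref{E:ualpha}. Dominated convergence now gives (i).

For (ii), set
\[
 \omega_j=r_{z_j}/r_{z_n},\qquad L_j=\partial_j-\omega_j\partial_n\qquad(j<n).
\]
Then $L_jr=0$, and $|\omega_j|\leq1/M$ by \eqref{E:flat}. Let $\chi\in C_c^\infty(O_x)$ be real and equal to $1$ on the support of $\chi_x$. For $u\in\cO(O_x\cap\Omega)$,
\begin{equation}\label{E:tangential}
 \|\chi L_ju\|_{0,t}^2=\bigl(L_j^*(\chi^2L_ju),u\bigr)_t
 \lesssim\|u\|_{H^1(O_x\cap\Omega_t)}\|u\|_{L^2(O_x\cap\Omega_t)} .
\end{equation}
Indeed, $L_j^*=-\overline L_j$ up to a term of order zero, and $\overline L_jL_ju=[\overline L_j,L_j]u$ involves only first derivatives of $u$. This is the holomorphic case of the tangential estimate in \cite[\S3]{HM}. It does not involve the sign of the Levi form.

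Put $\mathcal E=(\|g\|_{k,t}\|g\|_{k-1,t})^{1/2}$. We have
\[
 w_{\alpha+\mathbf 1_j}-\omega_jw_\alpha=L_ju_\alpha,\qquad w_0=\partial_n^kg-\partial_n^k\Pi g .
\]
Apply the first identity $|\alpha|$ times, using \eqref{E:ualpha}, \eqref{E:tangential}, and $|\omega_j|\leq1/M$. The result is
\[
 \|\chi(w_\alpha-\omega^\alpha\partial_n^kg)\|_{0,t}\lesssim(1+|\alpha|)M^{-|\alpha|}\mathcal E .
\]
Since $g$ is holomorphic,
\[
 \bigl\|(Y^*)^k(\chi_x\bar a_\alpha g)-\chi_x\bar a_\alpha(r_{\bar z_n}/r_{z_n})^k\partial_n^kg\bigr\|_{0,t}
 \lesssim\kappa^{-|\alpha|}\|g\|_{k-1,t}.
\]
Insert these two estimates in \eqref{E:parts} with $f=g$. By homogeneity, $\sum a_\alpha\omega^\alpha=r_{z_n}^{-2k}\,q(z,\partial r)$. Hence
\begin{equation}\label{E:principal}
 (g,\chi_xP_xg)_t=\int_{\Omega_t}\chi_x\,\frac{\overline{q(z,\partial r)}}{|r_{z_n}|^{2k}}\,|\partial_n^kg|^2+O(\|g\|_{k,t}\,\mathcal E).
\end{equation}

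By \eqref{E:positive}, $\re q(z,\partial r)$ has a positive lower bound on the support of $\chi_x$ near $b\Omega$. On a fixed compact subset of $\Omega$, the derivatives of $g$ are $O(\|g\|_{0,t})$. Finally, let $\beta=(\beta',\beta_n)$ have length $k$. Then $\partial^\beta g-\omega^{\beta'}\partial_n^kg$ is a sum of bounded multiples of terms $L_j\partial^\gamma g$ with $|\gamma|=k-1$. So \eqref{E:tangential} gives
\[
 \|g\|_{k,t}^2\lesssim\sum_{x\in F}\int_{\Omega_t}\chi_x|\partial_n^kg|^2+\mathcal E^2,
\]
where each summand is computed in its own chart. Combined with \eqref{E:principal}, this yields
\[
 \|g\|_{k,t}^2\leq C\re(g,Pg)_t+C'\|g\|_{k,t}^{3/2}\|g\|_{k-1,t}^{1/2}.
\]
For each $\nu>0$, the inequality $\|g\|_{k-1,t}\leq\nu\|g\|_{k,t}+C_\nu\|g\|_{0,t}$ holds uniformly in small $t$. Part (ii) follows.
\end{proof}

For $\lambda\geq\lambda_0$, Lemma \ref{L:coercive} shows that
\[
 \mathcal Q_\Omega(f,g)=\lim_{t\to0}\,(f,(P+\lambda)g)_t
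\]
is a bounded sesquilinear form on $H^k(\Omega)\times A^k(\Omega)$ that is coercive on $A^k(\Omega)$. We next solve $(P+\lambda)g=h$, starting with the strictly pseudoconvex case.

\begin{lemma}\label{L:inner}
Let $\Omega$ be admissible and strictly pseudoconvex, let \eqref{E:positive} hold, and let $\lambda\geq\lambda_0$. For each $h\in A^0(\Omega)$ there is a $g\in A^k(\Omega)$ with $(P+\lambda)g=h$.
\end{lemma}

\begin{proof}
The Lax--Milgram theorem gives $g\in A^k(\Omega)$ with $\mathcal Q_\Omega(f,g)=(f,h)$ for all $f\in A^k(\Omega)$. The function $\gamma=(P+\lambda)g-h$ is holomorphic. The limit of $(f,\gamma)_t$ as $t\to0$ exists for every $f\in H^k(\Omega)$, and it is zero when $f\in A^k(\Omega)$.

Let $\phi\in C_c^\infty(\Omega)$, and take $\psi_j$ as in (B). Write $\sum r_{z_j}\psi_j=rb$ with $b\in C^\infty(\overline\Omega)$, and set $\Phi(t)=(b,\gamma)_t$. The divergence theorem and the coarea formula give
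\[
 (\phi-B\phi,\gamma)_t=-t\int_{b\Omega_t}b\,\bar\gamma\,\frac{dS}{|\nabla r|}=t\,\Phi'(t).
\]
Since $B\phi\in A^k(\Omega)$, the left hand side tends to $(\phi,\gamma)$. If this limit were nonzero, $|\Phi(t)|$ would grow like $|\log t|$. But $\Phi$ has a finite limit. Thus $(\phi,\gamma)=0$ for all $\phi$, and $\gamma=0$.
\end{proof}

\begin{lemma}\label{L:continuation}
Let $D^-\subset\Omega$ be admissible domains, and let $\lambda\in\C$ and $h\in\cO(\Omega)$. Every $g\in\cO(D^-)$ with $(P+\lambda)g=h$ on $D^-$ extends to a holomorphic solution of this equation on $\Omega$.
\end{lemma}

\begin{proof}
Fix $x\in F$ and put $W=V_x\cap V_*$. The function $v=\partial_n^mg$ is bounded on $W$. Since $g=I^mv+\Pi g$, the equation on $W$ reads
\[
 \mathcal Tv=h-Q_xg-\lambda\Pi g .
\]
The right hand side is holomorphic on $V_x\cap\Omega$ and bounded on $V_x\cap\Omega_t$ for each $t>0$. For small $t$, the set $V_x\cap\Omega_t$ is stable and contains $W$. By Lemma \ref{L:Volterra}, the equation has a unique solution $v_t\in\mathcal B(V_x\cap\Omega_t)$. Uniqueness shows that the $v_t$ agree with each other, and with $v$ on $W$. They define an extension $\tilde v$ of $v$ to $V_x\cap\Omega$.

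Then $g_x=I^m\tilde v+\Pi g$ is holomorphic on $V_x\cap\Omega$ and equals $g$ on $W$. By Lemma \ref{L:geometry}(iii), each component of $V_x\cap V_y\cap\Omega$ meets $V_*$. So the $g_x$ and $g|_{V_*}$ patch to a holomorphic function on $\Omega$. By the identity theorem, this function extends $g$ and solves the equation on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Symbol}]
Take $\sigma$ as in (C), and set $r^-=\rho+\epsilon\sigma$ and $D^-=\{r^-<0\}$. Then $D^-\Subset\Omega$, because $r^-\geq r+\epsilon$. If $\epsilon_0$ is small, $D^-$ is strictly pseudoconvex, and both $\Omega$ and $D^-$ are admissible.

For $z\in b\Omega$, the point $(z,\partial r(z))$ is within $O(\epsilon)$ of $(x,\partial\rho(x))$ for some $x\in bD$. Hence $|\arg p(z,\partial r(z))|\leq\theta+C_0\epsilon$. The same holds for $r^-$ on $bD^-$, and $C_0$ does not depend on $k$. Since $q=p^{2k}$, both domains satisfy \eqref{E:positive}. Fix a $\lambda$ for which Lemma \ref{L:coercive}(ii) holds on both.

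Let $h\in A^0(\Omega)$. Lemma \ref{L:inner} on $D^-$, followed by Lemma \ref{L:continuation}, gives $g\in\cO(\Omega)$ with $(P+\lambda)g=h$. By Lemma \ref{L:coercive}(ii),
\[
 \|g\|_{k,t}^2\lesssim\re(g,h)_t\leq\|g\|_{k,t}\|h\|
\]
uniformly in $t$. Therefore $g\in A^k(\Omega)$.

Now let $f\in H^k(\Omega)$. By the Lax--Milgram theorem, there is a $u\in A^k(\Omega)$ with $\|u\|_k\lesssim\|f\|_k$ such that
\[
 \mathcal Q_\Omega(f-u,g)=0\qquad\forall\ g\in A^k(\Omega).
\]
Inserting the function $g$ just constructed gives $(f-u,h)=0$. Since $h\in A^0(\Omega)$ was arbitrary, $u=Bf$. This proves \eqref{E:regular}, and \eqref{E:smoothing} follows from (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
The closure of a strictly pseudoconvex or convex domain has a basis of pseudoconvex neighborhoods. Apply Theorem \ref{T:Symbol} to the symbol given by Proposition \ref{P:symbols} with $\theta=\pi/(8k)$. In the real-analytic case, one symbol with $\theta=0$ serves for all $k$, and we may take $c_0=\min\{\epsilon_0,\pi/(8C_0)\}$.
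\end{proof}

\section{Remarks}\label{S:Remarks}

\subsection*{The size of the neighborhood}
Let $D$ be the domain \eqref{E:example}. Near $\overline D$ we may take
\[
 \rho=|w|^2+2\re(we^{-it})+t^2,\qquad t=\log|z|^2 .
\]
In the local coordinate $\zeta=2\log z=t+i\tau$,
\[
 e^\tau\rho=|we^{-i\zeta/2}|^2+2\re(we^{-i\zeta})+t^2e^\tau .
\]
The middle term is pluriharmonic, and the last term has Laplacian $(2+t^2)e^\tau>0$. So $e^\tau\rho$ is strictly plurisubharmonic, and $D$ is strictly pseudoconvex.

For small $a>0$, choose a smooth even function $\phi_a$ that vanishes exactly on $[-a,a]$, with $0\leq\phi_a''\leq2$ and $\phi_a''(t)=2$ for $|t|\geq2a$. Then $|\phi_a'(t)-2t|\leq4a$. Replacing $t^2$ by $\phi_a(t)$ near $\overline D$ changes $\rho$ by $O(a)$ in $C^1$, and it produces a Diederich--Forn\ae ss worm domain of total winding $2a$. By \cite{Bar92}, the Bergman projection of this domain does not preserve $H^s$ for $s\geq\pi/(2a)$. Taking $a=\pi/(2k)$ shows that any $\epsilon_k$ valid for this $D$ satisfies $\epsilon_k=O(1/k)$.

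In particular, Theorem \ref{T:Main} would be false with a neighborhood independent of $k$, even if only pseudoconvex perturbations were allowed.

\subsection*{Other reference domains}
Theorem \ref{T:Symbol} also applies to domains with transverse symmetries. Suppose that $Z_1,\dots,Z_l$ are holomorphic vector fields near $\overline D$ whose real parts are tangent to $bD$, and that the functions $Z_j\rho$ have no common zero on $bD$. These functions are purely imaginary on $bD$. Hence a branch of $(-\sum(\xi\cdot Z_j)^2)^{1/2}$ is a symbol with $\theta=0$. If $D$ satisfies the other hypotheses of Theorem \ref{T:Symbol}, a $C^1$ distance of $c_0/k$ again suffices.

We have not proved Theorem \ref{T:Main} for all pseudoconvex domains $D$ of finite type, or for all $D$ with compact $\dbar$-Neumann operator. We do not know whether these domains admit symbols with arbitrarily small $\theta$.

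\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Some smoothing survives with no geometric hypothesis at all, if a null set of domains is discarded from a given family. The argument below is a one-sided form of Hadamard's variational formula for the Bergman kernel.

\begin{theorem}
Let $r\in C^\infty(\C^n)$ be real, with $r(z)\to+\infty$ as $|z|\to\infty$, and let $N>(n+1)/2$ be an integer. For almost every $t>\min r$, the Bergman projection $B_t$ of $\Omega^t=\{r<t\}$ satisfies
\[
 \|B_tf\|_{1/2}\leq C_t\sum_{\ell=0}^N\|X^\ell f\|
\]
whenever the right hand side is finite.
\end{theorem}

\begin{proof}
By Sard's theorem, it suffices to consider $t$ in a compact interval $[a,b]$ of regular values. Let $K_t(z,w)$ be the Bergman kernel of $\Omega^t$, and put $K_t(w)=K_t(w,w)$. This quantity decreases in $t$. Comparison with interior tangent balls gives $K_t(w)\lesssim(t-r(w))^{-n-1}$.

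If $r(w)<s<t$, then $K_t(w)^2\leq K_s(w)\int_{\Omega^s}|K_t(.,w)|^2$. Hence
\[
 \int_{\Omega^t\setminus\Omega^s}|K_t(.,w)|^2\leq K_t(w)-\frac{K_t(w)^2}{K_s(w)}\leq K_s(w)-K_t(w).
\]
Set $J(t,w)=\liminf_{j\to\infty}j\,(K_{t-1/j}(w)-K_t(w))$. By the coarea formula, there are $s_j\uparrow t$ with
\[
 \liminf_{j\to\infty}\int_{b\Omega^{s_j}}|K_t(.,w)|^2\,dS\lesssim J(t,w).
\]
For harmonic functions, the $H^{1/2}(\Omega^s)$ norm is bounded by a multiple of the $L^2(b\Omega^s)$ norm \cite{LM}, uniformly in $s$. So $\|K_t(.,w)\|_{1/2}^2\lesssim J(t,w)$.

Monotonicity gives $\int_s^bJ(t,w)\,dt\leq K_s(w)$ for $s\in[a,b]$ with $s>r(w)$. Split the range of $t-r(w)$ into dyadic intervals and use $2N>n+1$. This shows that
\[
 \int_{\max\{a,r(w)\}}^b(t-r(w))^{2N}J(t,w)\,dt\lesssim1,\qquad w\in\Omega^b .
\]
By Fubini's theorem, for almost every $t$,
\begin{equation}\label{E:HS}
 \int_{\Omega^t}(t-r(w))^{2N}\|K_t(.,w)\|_{1/2}^2\,dV(w)<\infty .
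\end{equation}

Fix such a $t$. On any smoothly bounded domain,
\[
 |(f,h)|\lesssim\|h\|_{-N}\sum_{\ell=0}^N\|X^\ell f\|\qquad\forall\ h\in A^0;
\]
see \cite[\S3]{HMS}. Hardy's inequality gives $\|h\|_{-N}\lesssim\|(t-r)^Nh\|$. By the Hahn--Banach theorem, there is an $\tilde f$ with $B_t\tilde f=B_tf$ and $\|(t-r)^{-N}\tilde f\|\lesssim\sum\|X^\ell f\|$. Now write $B_tf=\int K_t(.,w)\tilde f(w)\,dV(w)$, and apply the Cauchy--Schwarz inequality and \eqref{E:HS}.
\end{proof}

\end{document}
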